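\documentclass{article}
\usepackage[a4paper, total={6in, 8in}]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dcov}{\mathrm{dcov}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\tr}{\mathrm{tr}\,}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Validity and Rate of Convergence of the Independent Block Bootstrap for the Distance Covariance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

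\begin{abstract}
We study the bootstrap test of Betken, Dehling and Kroll for independence of two stationary time series. Its validity was known for block lengths $d=O(\log(n)^\gamma)$, $\gamma<1/2$. For independent strongly mixing series with finite first moments, we give a necessary and sufficient condition for validity with all block lengths $d\to\infty$, $d=o(n)$, and we deduce a sharp condition on moments and mixing rates. Under assumptions weaker than the original ones, the bootstrap converges in the Wasserstein distance at the rate $1/d+d/n$, which cannot be improved. In particular, $d\asymp\sqrt n$ gives the rate $n^{-1/2}$. If the distance covariance is positive, the bootstrap recovers the null distribution if and only if $d=o(\sqrt n)$.
\end{abstract}

\section{Introduction}
Let $Z_k=(X_k,Y_k)$, $k\in\mathbb Z$, be a strictly stationary process in $\R^{\ell_1}\times\R^{\ell_2}$, and let $Z=(X,Y)$ be a generic vector with its marginal law $\theta$. We wish to test
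\[
H_0:\ \text{the processes $(X_k)$ and $(Y_k)$ are independent.}
\]
The distance covariance $\dcov(\theta)$ of \citet{srb} vanishes exactly when $X$ and $Y$ are independent. Let $\theta_n$ be the empirical law of $Z_1,\dots,Z_n$. Under $H_0$ and suitable mixing conditions, $n\,\dcov(\theta_n)$ has a weak limit $\zeta$ \citep{davis,kroll}, whose law depends on the unknown serial dependence.

To estimate this law, \citet{bdk} resample non-overlapping blocks of length $d$ from the two series separately. They call this the independent block bootstrap. If $V^*$ is the distance covariance of the resampled data and $d_1$ is the Wasserstein distance, their Theorem~1 states that
\begin{equation}\label{eq:valid}
d_1(\zeta,nV^*)\xrightarrow[n\to\infty]{\P}0 .
\end{equation}
The theorem does not presuppose $H_0$. It assumes $4+\delta$ moments, absolute regularity with $\beta(k)=O(k^{-r})$ for some $r>18$, and bounded densities of the blocks (or else $\phi$-mixing). It also requires $d\to\infty$ with $d=O(\log(n)^\gamma)$ for some $\gamma<1/2$. This excludes the block lengths $n^{1/3}$ and $\sqrt n$ used in their simulations.

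Other calibrations of distance and kernel statistics for time series use shifts \citep{cg}, the wild bootstrap \citep{csg}, block permutations \citep{shen} or self-normalisation \citep{gs}. \citet{dsw} bootstrap degenerate $V$-statistics by viewing them as squared norms of means in a Hilbert space, and we adopt this point of view. Along the same lines, \citet{diz} recently justified a wild bootstrap for data that are near epoch dependent on an absolutely regular process with summable coefficients. That class includes non-mixing processes, which we do not treat. We are not aware of an improvement of \eqref{eq:valid} for the independent block bootstrap itself.

In this paper we characterise the strongly mixing series for which \eqref{eq:valid} holds under $H_0$ for all $d\to\infty$ with $d=o(n)$. The model for such a result is the theorem of \citet{radulovic} on the block bootstrap of a real sample mean. We then find the range of block lengths under alternatives, and the rate of convergence under $H_0$. The rate is $1/d+d/n$. For comparison, the ordinary block bootstrap estimates a long-run variance with error of order $1/d+\sqrt{d/n}$, which is at best $n^{-1/3}$ \citep{lahiri}.

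Section~\ref{sec:stat} describes the statistic and the bootstrap. Section~\ref{sec:main} states the results, and Section~\ref{sec:outline} outlines their proofs. Complete proofs are in Appendix~\ref{app}.

\section{Test Statistic and Bootstrap Technique}\label{sec:stat}
We write $|\cdot|$ for Euclidean norms and assume throughout that $\E|Z|<\infty$. By Schoenberg's theorem, there are maps $\Phi_i$ from $\R^{\ell_i}$ to real separable Hilbert spaces $\HH_i$ with $\Phi_i(0)=0$ and $\|\Phi_i(x)-\Phi_i(x')\|^2=2|x-x'|$. Put
\[
U_t=\Phi_1(X_t)-\E\Phi_1(X),\qquad W_t=\Phi_2(Y_t)-\E\Phi_2(Y),\qquad D=\E[U_0\otimes W_0].
\]
\citet{lyons} showed that $\dcov(\theta)=\|D\|^2$, the norm being that of $\HH=\HH_1\otimes\HH_2$. With bars denoting sample means, it follows that
\begin{equation}\label{eq:stat}
n\,\dcov(\theta_n)=\|T_n-\sqrt n\,\bar U_n\otimes\bar W_n\|^2,\qquad T_n=\frac1{\sqrt n}\sum_{t=1}^nU_t\otimes W_t .
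\end{equation}
Thus $\|T_n\|^2$ is the statistic centred at the true marginals. Let
\[
\gamma_X(k)=\E\ip{U_0}{U_k}=\E|X-X'|-\E|X_0-X_k|,
\]
where $X'$ is an independent copy of $X$, and define $\gamma_Y$ likewise. Under $H_0$, the mean of $\|T_n\|^2$ is
\[
v_n=\sum_{|k|<n}\Big(1-\frac{|k|}n\Big)\gamma_X(k)\gamma_Y(k).
\]

Given $d=d(n)$, let $N=\lfloor n/d\rfloor$ and $m=Nd$. We call $d$ \emph{admissible} if $d\to\infty$ and $d=o(n)$. The bootstrap cuts each series into $N$ consecutive blocks of length $d$. It draws indices $I_1,J_1,\dots,I_N,J_N$ independently and uniformly from $\{1,\dots,N\}$, and pairs the $X$-block $I_k$ with the $Y$-block $J_k$. The distance covariance of the resulting $m$ pairs is $V^*$. We write $\E^*$ for the expectation given the data, and distances such as $d_1(\zeta,nV^*)$ refer to the conditional law.

Let $U_{it}=U_{(i-1)d+t}$ and $W_{jt}=W_{(j-1)d+t}$, and set $A_{ij}=d^{-1/2}\sum_{t=1}^dU_{it}\otimes W_{jt}$. If $\bar U^*$ and $\bar W^*$ are the means of the resampled variables, then
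\begin{equation}\label{eq:boot}
mV^*=\|S^*-R^*\|^2,\qquad S^*=\frac1{\sqrt N}\sum_{k=1}^NA_{I_kJ_k},\qquad R^*=\sqrt m\,\bar U^*\otimes\bar W^* .
\end{equation}
The sum $S^*$ is not conditionally centred. Its mean is $B=B_{N,d}=N^{-3/2}\sum_{i,j=1}^NA_{ij}$.

\section{Main Theoretical Results}\label{sec:main}
\subsection{Summary}
Theorem~\ref{thm:iff} gives the necessary and sufficient condition under $H_0$. Corollary~\ref{cor:explicit} turns it into a condition on moments and mixing rates, and Corollary~\ref{cor:test} gives the level and consistency of the test. Theorem~\ref{thm:alt} does not assume $H_0$ and contains Theorem~1 of \citet{bdk}. Theorem~\ref{thm:rate} gives the rate of convergence. It rests on a bound for i.i.d.\ sums, Theorem~\ref{thm:quad}. Propositions~\ref{prop:sharp} and~\ref{prop:gap} show that the conditions in Corollary~\ref{cor:explicit} and Theorem~\ref{thm:iff} cannot be relaxed.

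\subsection{Technical Preliminaries}
For $\sigma$-algebras $\mathcal A,\mathcal B$, let $\alpha(\mathcal A,\mathcal B)$ be the supremum of $|\P(E\cap F)-\P(E)\P(F)|$ over $E\in\mathcal A$ and $F\in\mathcal B$. For $k\ge1$ let $\alpha_X(k)=\alpha(\sigma(X_t,t\le0),\sigma(X_t,t\ge k))$, and put $\alpha_X(0)=1$. The process is strongly mixing if $\alpha_X(k)\to0$. The coefficients $\alpha_Y$ and $\alpha_Z$ are defined in the same way. For the coefficients $\beta\ge2\alpha$ of absolute regularity we refer to \citet{bradley}.

Let $Q_\xi(u)=\inf\{x\geq0:\P(\|\xi\|>x)\le u\}$, and let $d_p$ be the Wasserstein distance of order $p$. Convergence in $d_p$ is equivalent to weak convergence together with convergence of the $p$-th absolute moments. For a trace class operator we put $\|\Gamma\|_\diamond=|\tr\Gamma|+\|\Gamma\|_{\mathrm{HS}}$. We use the following standard facts about variables in separable Hilbert spaces.

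\begin{itemize}
\item[(F1)] Let $\Cov(\xi,\eta)=\E\ip\xi\eta-\ip{\E\xi}{\E\eta}$ and $\alpha=\alpha(\sigma(\xi),\sigma(\eta))$. Then $|\Cov(\xi,\eta)|\le18\int_0^\alpha Q_\xi Q_\eta$ \citep[Lemma~2]{mpu}.
\item[(F2)] If the $\sigma$-algebras $\mathcal A_i\vee\mathcal B_i$ are independent, then $\alpha(\bigvee\mathcal A_i,\bigvee\mathcal B_i)\le\sum\alpha(\mathcal A_i,\mathcal B_i)$, and the same holds for $\beta$ \citep[Theorem~6.2]{bradley}.
\item[(F3)] Let $G,G'$ be centred Gaussian with covariance operators $\Gamma,\Gamma'$. Expanding both squared norms in the same standard normal variables and using the Hoffman--Wielandt inequality gives $d_1(\|G\|^2,\|G'\|^2)\le\sqrt2\|\Gamma-\Gamma'\|_\diamond$. If $b$ is independent of $G$, then $\|G+b\|$ is stochastically larger than $\|G\|$ by Anderson's inequality, so $d_1(\|G+b\|^2,\|G\|^2)=\E\|b\|^2$.
\item[(F4)] By Cauchy--Schwarz, $d_1(\|\xi\|^2,\|\eta\|^2)\le d_2(\xi,\eta)(\|\xi\|_{L_2}+\|\eta\|_{L_2})$.
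\item[(F5)] Let $\xi_n$ be centred, with covariance operators tending to $\Gamma$ in $\|\cdot\|_\diamond$. If the projections $P_k\xi_n$ onto the first $k$ vectors of an orthonormal basis converge weakly to $P_kG$ for every $k$, then $d_2(\xi_n,G)\to0$. Indeed, $\E\|\xi_n-P_k\xi_n\|^2\to\E\|G-P_kG\|^2$, which is small for large $k$.
\end{itemize}

\subsection{Results on the Test for Independence}
Our first theorem requires no rate of mixing.

\begin{theorem}\label{thm:iff}
Suppose that $H_0$ holds and that $(X_k)$ and $(Y_k)$ are strongly mixing with finite first moments. For an integrable random variable $\zeta$, the following are equivalent.
\begin{enumerate}
\item[(i)] $n\,\dcov(\theta_n)\to\zeta$ in distribution, and \eqref{eq:valid} holds for every admissible block length.
\item[(ii)] $n\,\dcov(\theta_n)\to\zeta$ in distribution, and $v_n\to\E\zeta$.
\item[(iii)] $d_1(\zeta,\|T_n\|^2)\to0$.
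\end{enumerate}
\end{theorem}

For explicit statements we use two assumptions. Let $q_X(k)=\int_0^{\alpha_X(k)}Q_X$ and $q_Y(k)=\int_0^{\alpha_Y(k)}Q_Y$.

\begin{assumption}\label{ass:1}
Both series are strongly mixing, and $\sum_{k\ge0}q_X(k)q_Y(k)<\infty$.
\end{assumption}
\begin{assumption}\label{ass:2}
$\sum_{k\ge0}(k+1)\int_0^{\alpha_Z(k)}Q_Z^2<\infty$.
\end{assumption}

The second assumption implies the first. Suppose that $\E|Z|^p<\infty$ and $\alpha_Z(k)=O(k^{-r})$. By H\"older's inequality, Assumption~\ref{ass:1} holds if $p>1$ and $r>p/(2p-2)$, and Assumption~\ref{ass:2} holds if $p>2$ and $r>2p/(p-2)$. For $p=4$ these conditions read $r>2/3$ and $r>4$. If one series is finitely dependent and the other is strongly mixing, first moments suffice for Assumption~\ref{ass:1}.

Under Assumption~\ref{ass:1}, let $G$ be centred Gaussian in $\HH$ with covariance operator
\[
\Gamma=\sum_{k\in\mathbb Z}\E[U_0\otimes U_k]\otimes\E[W_0\otimes W_k],
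\]
and let $\zeta=\|G\|^2$. These objects depend only on the laws of the two separate series.

\begin{corollary}\label{cor:explicit}
Under $H_0$ and Assumption~\ref{ass:1}, statements (i)--(iii) of Theorem~\ref{thm:iff} hold with $\zeta=\|G\|^2$.
\end{corollary}

\begin{corollary}\label{cor:test}
Suppose that Assumption~\ref{ass:1} holds, that neither $X$ nor $Y$ is constant, and that $d$ is admissible. The test that rejects when $n\,\dcov(\theta_n)$ exceeds the upper $\alpha_0$-quantile of $nV^*$ has asymptotic level $\alpha_0\in(0,1)$. It is consistent if $(Z_k)$ is ergodic and $X$ and $Y$ are dependent. For fixed $L$, the same holds for the test applied to $(X_k,\dots,X_{k+L})$ and $(Y_k,\dots,Y_{k+L})$, with these vectors in place of $X$ and $Y$.
\end{corollary}

Although the test is consistent for every admissible $d$, the bootstrap need not reproduce the null distribution when $H_0$ fails.

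\begin{theorem}\label{thm:alt}
Suppose that Assumption~\ref{ass:2} holds and that $d$ is admissible. Let $\lambda_n=d^2\dcov(\theta)/n$, and let $\Pi$ be a Poisson variable with mean one, independent of $G$. Then
\[
d_1\Big(nV^*,\Big\|G+\frac d{\sqrt n}\,\Pi D\Big\|^2\Big)=o_\P(1+\lambda_n),\qquad d_1(\zeta,nV^*)=2\lambda_n+o_\P(1+\lambda_n).
\]
In particular, \eqref{eq:valid} holds if and only if $\dcov(\theta)=0$ or $d=o(\sqrt n)$.
\end{theorem}

\begin{theorem}\label{thm:rate}
Suppose that $H_0$ and Assumption~\ref{ass:2} hold, that neither $X$ nor $Y$ is constant, and that at least one of them has infinite support. Let $\kappa=\sum_{k\in\mathbb Z}|k|\gamma_X(k)\gamma_Y(k)$.
\begin{enumerate}
\item[(a)] There is a constant $C$ such that, for all $1\le d\le n$,
\[
\E\,d_1(\zeta,nV^*)\le C\Big(\frac1d+\frac dn\Big).
\]
\item[(b)] If $\kappa<0$, then $\E\,d_1(\zeta,nV^*)\asymp1/d+d/n$ for every admissible $d$.
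\item[(c)] If $\kappa\ne0$ and $d$ is admissible, then $\E\,d_1(\zeta,nV^*)=O(n^{-1/2})$ if and only if $d\asymp\sqrt n$.
\end{enumerate}
\end{theorem}

\begin{remark}
For a standard Gaussian series with autocorrelations $\rho(k)$, one has $\gamma_X(k)=2\pi^{-1/2}(1-\sqrt{1-\rho(k)})$. Hence $\kappa<0$ for two Gaussian MA(1) series whose lag-one correlations have opposite signs, and the bound in (a) cannot be improved.
\end{remark}

\begin{remark}
Like \eqref{eq:valid}, Theorem~\ref{thm:rate} concerns the distance to $\zeta$, not to the finite sample law of the statistic. Its support condition holds if $X$ and $Y$ have densities. We obtain no rate when both supports are finite, and we do not claim that Assumption~\ref{ass:2} is minimal.
\end{remark}

\subsection{A Bound for the Wasserstein Distance}
The next theorem is a Wasserstein version of the $O(1/N)$ bounds for quadratic forms of \citet{bg}; see also the non-uniform bounds of \citet{bgu}. Its proof uses the symmetrisation method of \citet{goetze} and the multiplicative inequality of Bentkus and G\"otze. We give it in full because we need this particular dependence on the shift and on the fourth moment. The number 64 is chosen for convenience.

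\begin{theorem}\label{thm:quad}
For each $K\ge1$ there is a constant $C_K$ with the following property. Let $\xi,\xi_1,\xi_2,\dots$ be centred i.i.d.\ variables in a separable Hilbert space, whose covariance operator has trace at most $K$ and 64th largest eigenvalue at least $1/K$. Let $G_\xi$ be centred Gaussian with the same covariance. Then, for all $N$ and all vectors $b$,
\[
d_1\Big(\Big\|\frac1{\sqrt N}\sum_{k=1}^N\xi_k+b\Big\|^2,\|G_\xi\|^2\Big)\le C_K\Big(\frac{\E\|\xi\|^4}N+\|b\|^2\Big).
\]
\end{theorem}

\subsection{Sharpness of the Conditions}
Assumption~\ref{ass:1} cannot be weakened for any polynomial mixing rates and any tails.

\begin{proposition}\label{prop:sharp}
Let $r_1,r_2>0$, and let $Q_1,Q_2\ge0$ be non-increasing, right-continuous and integrable on $(0,1)$, with
\[
\sum_{k\ge1}\Big(\int_0^{k^{-r_1}}Q_1\Big)\Big(\int_0^{k^{-r_2}}Q_2\Big)=\infty .
\]
Then there are independent real stationary series with $Q_X=Q_1$, $Q_Y=Q_2$, $\beta_X(k)=O(k^{-r_1})$ and $\beta_Y(k)=O(k^{-r_2})$, and an admissible block length, for which \eqref{eq:valid} fails for every integrable $\zeta$.
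\end{proposition}

Taking $Q_1(u)=Q_2(u)=u^{-1/p'}$ with $p'$ slightly larger than $p$ shows that the threshold $p/(2p-2)$ above is optimal. One might also hope that the bootstrap works whenever the statistic itself converges, so that the condition on $v_n$ in Theorem~\ref{thm:iff} is superfluous. This is false.

\begin{proposition}\label{prop:gap}
There are independent, stationary and absolutely regular series with values in $\{-1,1\}$ such that $n\,\dcov(\theta_n)$ converges in $d_1$, while \eqref{eq:valid} fails for some admissible block length.
\end{proposition}

\section{Outline of Proofs}\label{sec:outline}
\subsection{Outline for Theorem~\ref{thm:iff}}
Given the data, $S^*$ is an i.i.d.\ sum. So we need only its mean, its covariance and a Lindeberg condition, rather than the full law of a block. Under $H_0$, shifting one series against the other preserves their joint law. Hence the sum along each diagonal of the array $(A_{ij})$ is distributed as a multiple of some $T_k$, which lets us control $B$. In infinite dimension, uniform integrability and strong mixing do not imply a central limit theorem \citep{gv}. We therefore apply Lindeberg's method directly to functions of the squared norm. For the converse, slowly growing block lengths force $\limsup v_n\le\E\zeta$.

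\subsection{Outline for Theorems~\ref{thm:alt} and~\ref{thm:rate}}
The number of draws with $I_k=J_k$ is approximately Poisson with mean one, and each of them adds about $\sqrt{d/N}\,D$ to $S^*$. Pairs of distant blocks behave as under $H_0$. This gives Theorem~\ref{thm:alt}.

The bootstrap covariance is an average over $N^2$ pairs of blocks. Its error consists of a bias of order $1/d$, terms of order $n^{-1/2}$ that involve one series only, and a product of two errors of order $N^{-1/2}$. By Theorem~\ref{thm:quad}, the Gaussian approximation and the mean $B$ cost only $O(1/N)$. This gives Theorem~\ref{thm:rate}.

\begin{thebibliography}{99}\small
\bibitem[Bentkus and G\"otze(1997)]{bg} V.~Bentkus and F.~G\"otze. Uniform rates of convergence in the CLT for quadratic forms in multidimensional spaces. \emph{Probab. Theory Related Fields} 109, 1997.
\bibitem[Betken et~al.(2021)]{bdk} A.~Betken, H.~Dehling and M.~Kroll. A bootstrap test for independence of time series based on the distance covariance. arXiv:2112.14091.
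\bibitem[Bogatyrev et~al.(2006)]{bgu} S.~A. Bogatyrev, F.~G\"otze and V.~V. Ulyanov. Non-uniform bounds for short asymptotic expansions in the CLT for balls in a Hilbert space. \emph{J. Multivariate Anal.} 97, 2006.
\bibitem[Bradley(2007)]{bradley} R.~C. Bradley. \emph{Introduction to Strong Mixing Conditions}. Kendrick Press, 2007.
\bibitem[Chwialkowski and Gretton(2014)]{cg} K.~Chwialkowski and A.~Gretton. A kernel independence test for random processes. \emph{ICML}, 2014.
\bibitem[Chwialkowski et~al.(2014)]{csg} K.~Chwialkowski, D.~Sejdinovic and A.~Gretton. A wild bootstrap for degenerate kernel tests. \emph{NIPS}, 2014.
\bibitem[Davis et~al.(2018)]{davis} R.~A. Davis, M.~Matsui, T.~Mikosch and P.~Wan. Applications of distance correlation to time series. \emph{Bernoulli} 24, 2018.
\bibitem[Dedecker and Rio(2000)]{dr} J.~Dedecker and E.~Rio. On the functional central limit theorem for stationary processes. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 36, 2000.
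\bibitem[Dehling et~al.(2015)]{dsw} H.~Dehling, O.~Sh. Sharipov and M.~Wendler. Bootstrap for dependent Hilbert space-valued random variables with application to von Mises statistics. \emph{J. Multivariate Anal.} 133, 2015.
\bibitem[Diz-Castro et~al.(2026)]{diz} D.~Diz-Castro, M.~Febrero-Bande and W.~Gonz\'alez-Manteiga. Kernel-based independence and mean independence tests for weakly dependent data. arXiv:2604.28104.
\bibitem[Doukhan et~al.(1994)]{dmr} P.~Doukhan, P.~Massart and E.~Rio. The functional central limit theorem for strongly mixing processes. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 30, 1994.
\bibitem[Ghoshal and Shao(2026)]{gs} D.~Ghoshal and X.~Shao. Resampling-free inference for time series via RKHS embedding. arXiv:2601.13468.
\bibitem[Giraudo and Voln\'y(2014)]{gv} D.~Giraudo and D.~Voln\'y. A counter example to central limit theorem in Hilbert spaces under a strong mixing condition. \emph{Electron. Commun. Probab.} 19, 2014.
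\bibitem[G\"otze(1979)]{goetze} F.~G\"otze. Asymptotic expansions for bivariate von Mises functionals. \emph{Z. Wahrsch. Verw. Gebiete} 50, 1979.
\bibitem[Ibragimov and Linnik(1971)]{il} I.~A. Ibragimov and Yu.~V. Linnik. \emph{Independent and Stationary Sequences of Random Variables}. Wolters-Noordhoff, 1971.
\bibitem[Kroll(2022)]{kroll} M.~Kroll. Asymptotic behaviour of the empirical distance covariance for dependent data. \emph{J. Theoret. Probab.} 35, 2022.
\bibitem[Lahiri(2003)]{lahiri} S.~N. Lahiri. \emph{Resampling Methods for Dependent Data}. Springer, 2003.
\bibitem[Lyons(2013)]{lyons} R.~Lyons. Distance covariance in metric spaces. \emph{Ann. Probab.} 41, 2013.
\bibitem[Merlev\`ede et~al.(1997)]{mpu} F.~Merlev\`ede, M.~Peligrad and S.~Utev. Sharp conditions for the CLT of linear processes in a Hilbert space. \emph{J. Theoret. Probab.} 10, 1997.
\bibitem[Radulovi\'c(1996)]{radulovic} D.~Radulovi\'c. The bootstrap of the mean for strong mixing sequences under minimal conditions. \emph{Statist. Probab. Lett.} 28, 1996.
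\bibitem[Shen et~al.(2024)]{shen} C.~Shen, J.~Chung, R.~Mehta, T.~Xu and J.~T. Vogelstein. Independence testing for temporal data. \emph{Trans. Mach. Learn. Res.}, 2024.
\bibitem[Sz\'ekely et~al.(2007)]{srb} G.~J. Sz\'ekely, M.~L. Rizzo and N.~K. Bakirov. Measuring and testing dependence by correlation of distances. \emph{Ann. Statist.} 35, 2007.
\end{thebibliography}

\appendix
\section{Proofs and Auxiliary Results}\label{app}
Positive constants $c,C$ may change from line to line and never depend on $n$, $d$ or $N$. The symbol $\circ$ stands for either the inner product or the tensor product. Bounding a difference of second moments for both meanings of $\circ$ bounds it in $\|\cdot\|_\diamond$. We permute tensor factors without comment. We write $\E_0$ for the expectation when the two series are made independent, and $\Gamma_n=\E_0[T_n\otimes T_n]$. Finally, let
\[
s_X(n)=\E\|\bar U_n\|^2,\qquad s_Y(n)=\E\|\bar W_n\|^2,\qquad\rho_n=n\,s_X(n)s_Y(n),
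\]
and $\Lambda_K(\xi)=\E[\|\xi\|^2\min(1,\|\xi\|/\sqrt K)]$.

\subsection{Proof of Theorem~\ref{thm:iff} and Related Results}

\begin{lemma}\label{lem:lind}
Let $f\in C_c^\infty(\R)$ and $g(x)=f(\|x-e\|^2)$ for a fixed vector $e$. Let $\xi_1,\dots,\xi_K$ be distributed as a centred, square integrable $\xi$, with $\alpha(\sigma(\xi_1,\dots,\xi_{k-1}),\sigma(\xi_k))\le\alpha$ for all $k$. If $G_\xi$ is centred Gaussian with the covariance of $\xi$, then
\[
\Big|\E g\Big(\frac1{\sqrt K}\sum_k\xi_k\Big)-\E g(G_\xi)\Big|\le C_f\Big\{\Lambda_K(\xi)+\frac{\|\xi\|_{L_2}^3}{\sqrt K}+\int_0^\alpha\big(\sqrt KQ_\xi+Q_\xi^2\big)\Big\}.
\]
\end{lemma}
\begin{proof}
With $f'$ and $f''$ evaluated at $\|x\|^2$, Taylor's formula gives
\[
f(\|x+y\|^2)=f(\|x\|^2)+2\ip{f'x}y+f'\|y\|^2+2\ip{f''x\otimes x}{y\otimes y}+O(\|y\|^2\wedge\|y\|^3).
\]
The remainder constant and the norms of $f'x$, $f'$ and $f''x\otimes x$ are bounded in terms of $f$ alone. Let $G_1,\dots,G_K$ be independent copies of $G_\xi$, independent of the $\xi_k$. Take $x=K^{-1/2}(\sum_{j<k}\xi_j+\sum_{j>k}G_j)-e$, and compare $y=\xi_k/\sqrt K$ with $y=G_k/\sqrt K$. By (F2), the mixing coefficient between $x$ and $\xi_k$ is at most $\alpha$. By (F1), the expectations of the first and second order terms therefore differ by at most $C_f\int_0^\alpha(K^{-1/2}Q_\xi+K^{-1}Q_\xi^2)$. Now sum over $k$ and use $\E\|G_\xi\|^3\le C\|\xi\|_{L_2}^3$.
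\end{proof}

\begin{lemma}\label{lem:clt}
For each $n$, let $S=N^{-1/2}\sum_{k\le N}\xi_k$, where the $\xi_k$ are i.i.d.\ copies of a variable $\xi$ depending on $n$, and $N\to\infty$. Let $G^{(n)}$ be centred Gaussian with covariance $\Gamma^{(n)}$, and let $\|G^{(n)}\|^2\to\zeta$ in $d_1$. Suppose that
\[
\sqrt N\,\|\E\xi\|\to0,\qquad\|\E[\xi\otimes\xi]-\Gamma^{(n)}\|_\diamond\to0,\qquad\Lambda_N(\xi)\to0.
\]
Then $d_1(\|S\|^2,\zeta)\to0$. If $G^{(n)}=G$ for all $n$, then also $d_2(S,G)\to0$.
\end{lemma}
\begin{proof}
Since $\Lambda_N(\xi-\E\xi)\le8\Lambda_N(\xi)+8\|\E\xi\|^2$, we may assume $\E\xi=0$ by (F4). Lemma~\ref{lem:lind} with $\alpha=0$ and (F3) show that $\|S\|^2\to\zeta$ weakly, and the means converge too. The second claim follows from the Lindeberg--Feller theorem and (F5).
\end{proof}

By passing to subsequences, Lemma~\ref{lem:clt} also applies to conditional laws, with all limits taken in probability. In Lemmas~\ref{lem:mean}--\ref{lem:fixed} we work under the hypotheses of Theorem~\ref{thm:iff}. Note that $\rho_n=\E\|B_{n,1}\|^2$.

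\begin{lemma}\label{lem:mean}
We have $\E\|B_{N,d}\|^2\le4\sup_kv_k$. If $(\|T_k\|^2)_k$ is uniformly integrable, then $\sup_d\E\|B_{N,d}\|^2\to0$ as $N\to\infty$.
\end{lemma}
\begin{proof}
For intervals $I,J$ of at most $p$ indices, let $B_{IJ}=p^{-3/2}\sum_{I\times J}A_{ij}$. The rectangle $I\times J$ consists of fewer than $2p$ diagonals $\{j-i=h\}$. By $H_0$ and stationarity, the sum over a diagonal with $l\le p$ entries has the law of $\sqrt l\,T_{ld}$. By Cauchy--Schwarz, $\|B_{IJ}\|^2$ is thus at most four times an average of variables, each distributed as some $\|T_k\|^2$. This proves the first claim. It also shows that the family of all $\|B_{IJ}\|^2$ inherits uniform integrability from $(\|T_k\|^2)_k$.

Fix $K$, put $p=\lceil N/K\rceil$, and cut $\{1,\dots,N\}$ into $K$ consecutive intervals of length $\lfloor N/K\rfloor$ or $p$. Then $B=(p/N)^{3/2}\sum_{a,b\le K}B_{ab}$, where $B_{ab}$ belongs to the intervals $a$ and $b$. Given $(Y_t)$, each $B_{ab}$ is centred. If $|a-a'|\ge2$, then (F1), applied given $(Y_t)$, yields for every $M$
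\[
|\E\ip{B_{ab}}{B_{a'b'}}|\le18M\alpha_X(\lfloor N/K\rfloor)+18\sup\E(\|B_{IJ}\|^2-M)_+ .
\]
So these terms tend to zero as $N\to\infty$, uniformly in $d$. The same is true if $|b-b'|\ge2$. At most $9K^2$ terms remain, whence $\limsup_N\sup_d\E\|B\|^2\le C/K$. Let $K\to\infty$.
\end{proof}

\begin{lemma}\label{lem:centre}
If $\sup_nv_n<\infty$, then $\sqrt n\,\E\|\bar U_n\otimes\bar W_n\|\to0$.
\end{lemma}
\begin{proof}
Fix $K$ and let $p=\lfloor n/K\rfloor$. We claim that, for large $n$,
\[
\E\Big\|\sum_{t\le Kp}U_t\Big\|\le4p\sqrt{Ks_X(p)} .
\]
This is trivial if $s_X(p)=0$. Otherwise let $\xi_a$ be the mean of $U_t$ over the $a$-th block of length $p$, divided by $\sqrt{s_X(p)}$. Split $\xi_a$ according to whether $\|\xi_a\|>\sqrt K$, and centre both parts. The large parts contribute at most $2\sqrt K$ to $\E\|\sum_{a\le K}\xi_a\|$. By (F1), the sum of the small parts has second moment at most $3K+18K^3\alpha_X(p)$. This proves the claim, and the same bound holds for $W$.

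Fewer than $K$ observations have been omitted. By independence, the limit superior of $\sqrt n\,\E\|\bar U_n\otimes\bar W_n\|$ is therefore at most $16K^{-1/2}\sup_p\sqrt{\rho_p}$. The supremum is finite by Lemma~\ref{lem:mean}. Let $K\to\infty$.
\end{proof}

\begin{lemma}\label{lem:fixed}
There are an admissible block length and sample sizes $n_k\to\infty$ such that $\P(\E^*[n_kV^*]>a)\to1$ for every $a<\limsup_jv_j$.
\end{lemma}
\begin{proof}
First fix $d$. The statistic $V^*$ does not change if we replace $U_t,W_t$ by $U_t-\bar U_m,W_t-\bar W_m$. After this replacement $\bar U^*$ and $\bar W^*$ are independent and conditionally centred. Strong mixing makes the sequences of blocks ergodic, so $\E^*\|R^*\|^2=O(m/N^2)\to0$ almost surely. Moreover,
\[
\E^*\|S^*\|^2\ge\E^*\|A_{I_1J_1}\|^2=\frac1d\sum_{s,t\le d}\Big(\frac1N\sum_i\ip{U_{is}}{U_{it}}\Big)\Big(\frac1N\sum_j\ip{W_{js}}{W_{jt}}\Big)\to v_d
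\]
almost surely. Hence $\liminf_n\E^*[nV^*]\ge v_d$ almost surely.

Now choose $j_k\to\infty$ with $v_{j_k}\to\limsup v_j$. Choose increasing $n_k\ge kj_k$ such that, with block length $j_k$, we have $\E^*[n_kV^*]>v_{j_k}-1/k$ with probability at least $1-1/k$. Set $d(n)=j_k$ for $n_k\le n<n_{k+1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:iff}]
Since $|\E^*[nV^*]-\E\zeta|\le d_1(\zeta,nV^*)$, statement (i) and Lemma~\ref{lem:fixed} imply $\limsup v_n\le\E\zeta$. The same inequality holds under (ii). In both cases, Lemma~\ref{lem:centre} and \eqref{eq:stat} give $\|T_n\|^2\to\zeta$ weakly. Fatou's lemma then gives $v_n\to\E\zeta$, and (iii) follows.

Now assume (iii). Then $v_n\to\E\zeta$, and $(\|T_n\|^2)$ is uniformly integrable. Lemma~\ref{lem:mean} gives $\rho_n\to0$, so (ii) follows from \eqref{eq:stat}. It remains to prove \eqref{eq:valid}.

\emph{Step 1: Gaussian approximation.} Let $G_p$ be centred Gaussian with covariance $\Gamma_p$. Fix $K$, and put $q=\lfloor\sqrt p\rfloor$ and $n=K(p+q)$. Divide $\{1,\dots,n\}$ into $K$ blocks of length $p$, each followed by a gap of length $q$. Let $\xi_k$ be the sum of $U_t\otimes W_t/\sqrt p$ over the $k$-th block. Since $(v_n)$ is bounded, $T_n-K^{-1/2}\sum_k\xi_k\to0$ in $L_2$ as $p\to\infty$. Lemma~\ref{lem:lind} applies with $\alpha=\alpha_X(q)+\alpha_Y(q)\to0$. By uniform integrability, for $f\in C_c^\infty(\R)$,
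\[
\limsup_{p\to\infty}|\E f(\zeta)-\E f(\|G_p\|^2)|\le C_f\Big(\sup_p\Lambda_K(T_p)+CK^{-1/2}\Big).
\]
The right-hand side tends to zero as $K\to\infty$. Since $\E\|G_p\|^2=v_p\to\E\zeta$, we obtain $\|G_p\|^2\to\zeta$ in $d_1$.

\emph{Step 2: the sum $S^*$.} We apply Lemma~\ref{lem:clt} conditionally, with $\xi=A_{I_1J_1}$ and $\Gamma^{(n)}=\Gamma_d$. Its first hypothesis follows from Lemma~\ref{lem:mean}. Each $A_{ij}$ has the law of $T_d$, so the conditional $\Lambda_N(\xi)$ has mean $\Lambda_N(T_d)\to0$.

For the second hypothesis, let $F_{ij}=(A_{ij}\circ A_{ij})\one\{\|A_{ij}\|\le M\}$. If $|i-i'|\ge2$ and $|j-j'|\ge2$, then (F1) and (F2) give
\[
|\Cov(F_{ij},F_{i'j'})|\le18M^4(\alpha_X(d)+\alpha_Y(d)).
\]
The other index pairs form a fraction $O(1/N)$ of all pairs. Hence $N^{-2}\sum F_{ij}-\E F_{11}\to0$ in $L_2$. By uniform integrability, the truncation error in $L_1$ is uniformly small for large $M$. We conclude that $d_1(\|S^*\|^2,\zeta)\to0$ in probability.

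\emph{Step 3: the term $R^*$.} As $\bar U^*$ is a mean of $N$ conditionally i.i.d.\ block means,
\begin{equation}\label{eq:ubar}
\E\|\bar U^*\|^2\le s_X(m)+s_X(d)/N ,
\end{equation}
and likewise for $\bar W^*$. By convexity, $s_X(m)\le s_X(d)$ and $s_Y(m)\le s_Y(d)$. Hence
\begin{equation}\label{eq:R}
\E\|R^*\|^2\le\rho_m+3\rho_d\to0 .
\end{equation}
Now \eqref{eq:valid} follows from \eqref{eq:boot}, (F4) and $n/m\to1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:explicit}]
We have $\|U_t\|^2\le4|X_t|+4\E|X|$ and $\int_0^\alpha Q_X\ge\alpha\E|X|$. So (F1) gives $|\E\ip{OU_0}{U_k}|\le Cq_X(|k|)$ for every contraction $O$. This bounds the trace norm of $\E[U_0\otimes U_k]$. Thus the series defining $\Gamma$ converges in trace norm, and $\|\Gamma_n-\Gamma\|_\diamond\to0$.

Let $\mathcal F=\sigma(Z_t,t\le0)$, and let $u,u'$ be unit vectors. Writing the absolute value as multiplication by a sign that depends on $(X_t)_{t\le0}$, we get from (F1)
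\[
\E\big|\ip{U_0}u\,\E(\ip{U_k}{u'}\mid\mathcal F)\big|\le Cq_X(k).
\]
The same holds for $W$. Under $H_0$, these conditional expectations and moments factorise over the two series. Therefore every finite linear combination $\xi_t$ of products $\ip{U_t}u\ip{W_t}w$ satisfies
\[
\sum_{k\ge0}\E|\xi_0\E(\xi_k\mid\mathcal F)|\le C\sum_{k\ge0} q_X(k)q_Y(k)<\infty .
\]
For a centred, adapted, stationary ergodic sequence in $L_2$, finiteness of the left-hand side implies the central limit theorem with variance $\sum_{k\in\mathbb Z}\E\xi_0\xi_k$ \citep[Theorem~1]{dr}. Ergodicity holds by (F2). The Cram\'er--Wold device and (F5) give $d_2(T_n,G)\to0$, and (iii) follows from (F4).
\end{proof}

\begin{lemma}\label{lem:rank}
Under Assumption~\ref{ass:1}, if neither $X$ nor $Y$ is constant, then $\Gamma\ne0$. If in addition one of them has infinite support, then $\Gamma$ has infinite rank.
\end{lemma}
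\begin{proof}
Let $u\ne0$ and $w\ne0$ belong to the closed linear spans $\mathcal U$ and $\mathcal W$ of the supports of $U_0$ and $W_0$. The sequences $\ip{U_t}u$ and $\ip{W_t}w$ are non-zero and strongly mixing, hence purely non-deterministic. By Kolmogorov's theorem they have spectral densities $f_u,f_w$ that are positive almost everywhere \citep[Chapter~17]{il}. Let $F_n$ be the Fej\'er kernel with integral one. Then $F_n*f_u\to f_u$ almost everywhere, and Fatou's lemma gives
\[
\ip{\Gamma(u\otimes w)}{u\otimes w}=\lim_n2\pi\int(F_n*f_u)f_w\ge2\pi\int f_uf_w>0 .
\]
So the rank of $\Gamma$ is at least $\max(\dim\mathcal U,\dim\mathcal W)$. Euclidean space has strict negative type \citep{lyons}, which means that $\Phi_i$ maps distinct points to affinely independent vectors. An infinite support thus gives an infinite dimension.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:test}]
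By Lemma~\ref{lem:rank}, the distribution function of $\zeta$ is continuous, and it is strictly increasing on $(0,\infty)$. Under $H_0$, Corollary~\ref{cor:explicit} shows that the bootstrap quantile converges in probability to that of $\zeta$. This gives the level.

Under the alternative, $\dcov(\theta_n)\to\|D\|^2>0$ almost surely by the ergodic theorem. By Markov's inequality it suffices to show $\E^*V^*=o_\P(1)$. Let $\bar U^{(t)}=N^{-1}\sum_iU_{it}$, and define $\bar W^{(t)}$ likewise. Cauchy--Schwarz gives
\begin{align*}
\frac1m\E^*\|S^*\|^2\le{}&\frac1N\Big(\frac1m\sum_{t\le m}\|U_t\|^2\Big)\Big(\frac1m\sum_{t\le m}\|W_t\|^2\Big)\\
&+\Big(\frac1d\sum_{t\le d}\|\bar U^{(t)}\|^2\Big)\Big(\frac1d\sum_{t\le d}\|\bar W^{(t)}\|^2\Big).
\end{align*}
All brackets have bounded means, and $\E\|\bar U^{(t)}\|^2\le N^{-1}\sum_{|h|<N}|\gamma_X(hd)|\to0$. By \eqref{eq:ubar}, also $m^{-1}\E^*\|R^*\|^2=o_\P(1)$.

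Finally, the function $q$ of the lagged $X$-vectors is at most $(L+1)q_X(k-L)$ at $k\ge L$, and likewise for $Y$. Hence the lagged vectors inherit Assumption~\ref{ass:1}.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:alt} and~\ref{thm:rate}}
In this subsection Assumption~\ref{ass:2} holds. Let $F_t=1+\|U_t\|+\|W_t\|$ and $\varepsilon(k)=\int_0^{\alpha_Z(k)}Q_{F_0}^4$. Then $\varepsilon$ is non-increasing, $\alpha_Z\le\varepsilon$, and $\sum(k+1)\varepsilon(k)<\infty$. In particular $k^2\varepsilon(k)\to0$.

Suppose that $\|\Xi\|$ and $\|\Xi'\|$ are bounded by products of variables $F_t$, with at most four factors in total. If $\Xi$ and $\Xi'$ depend on two stretches of time at distance at least $k$, then
\begin{equation}\label{eq:cut}
|\Cov(\Xi,\Xi')|\le C\varepsilon(k).
\end{equation}
This follows from (F1), since a product of $j\le4$ factors has quantile function at most $Q_{F_0}(u/4)^j$.

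\begin{lemma}\label{lem:four}
Let $\xi_t\circ\eta_s$ denote $U_t\circ U_s$, $W_t\circ W_s$ or $U_t\otimes W_s$. Then $\|\E[\xi_s\circ\eta_t]\|\le C\varepsilon(|s-t|)$, and
\[
\sup_{s,t}\sum_{s',t'\in\mathbb Z}|\Cov(\xi_s\circ\eta_t,\xi_{s'}\circ\eta_{t'})|<\infty .
\]
Moreover, $\sup_d\E_0\|T_d\|^4<\infty$.
\end{lemma}
\begin{proof}
The first bound follows from \eqref{eq:cut} by duality. For the second, order the four times and cut them at the largest gap $g$ between neighbours. If $g=0$, or if the cut separates $\{s,t\}$ from $\{s',t'\}$, the covariance is $O(\varepsilon(g))$.

Otherwise the cut separates $s$ from $t$ or $s'$ from $t'$, so the product of the two means is $O(\varepsilon(g))$. The expression $\ip{\xi_s\circ\eta_t}{\xi_{s'}\circ\eta_{t'}}$ is a product of two inner products. It can be written as $\ip\Xi{\Xi'}$, with one factor on each side of the cut and values in $\R$, in $\HH_i$ or in a tensor product. By \eqref{eq:cut}, its mean is $\ip{\E\Xi}{\E\Xi'}+O(\varepsilon(g))$. If one side contains a single time, then $\ip{\E\Xi}{\E\Xi'}=0$. If not, the first bound applies to both sides. Altogether, the covariance is at most
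\[
C\{\varepsilon(g)+\varepsilon(|s-s'|)\varepsilon(|t-t'|)+\varepsilon(|s-t'|)\varepsilon(|t-s'|)\}.
\]
At most $(6k+1)^2$ pairs $(s',t')$ have $g\le k$. Summation by parts gives $\sum_{s',t'}\varepsilon(g)\le C\sum(k+1)\varepsilon(k)$, and the second bound follows.

Finally, $\E_0\|T_d\|^4\le Cd^{-2}\sum_{s,t,s',t'\le d}|\E[\ip{U_s}{U_t}\ip{U_{s'}}{U_{t'}}]|\le C$ by the first two bounds.
\end{proof}

The lemma gives $s_X(k)+s_Y(k)\le C/k$. For every set $\mathcal E$ of index pairs, it also gives
\begin{equation}\label{eq:var}
\E\Big\|\sum_{(i,j)\in\mathcal E}(A_{ij}-\E A_{ij})\Big\|^2\le C\,\#\mathcal E .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:alt}]
We have $\E A_{ii}=\sqrt d\,D$ and
\begin{equation}\label{eq:off}
\sum_{j:j\ne i}\|\E A_{ij}\|\le C\sqrt d\sum_{h\ge1}\varepsilon(hd)\le Cd^{-1/2}.
\end{equation}

\emph{Step 1: matched blocks.} Let $\mathcal D=\{(i,j):|i-j|\ge2\}$. Replace each $(I_k,J_k)\notin\mathcal D$ by a new uniform draw from $\mathcal D$, and call the resulting sum $S'$. The modified pairs are i.i.d.\ uniform on $\mathcal D$. They are independent of $\Pi_N=\#\{k:I_k=J_k\}$, which is binomial with parameters $N$ and $1/N$. The number of replacements is binomial with mean at most $3$. By \eqref{eq:var} and \eqref{eq:off}, each replacement contributes $O(N^{-1/2})$ in $L_2$, apart from the mean $\sqrt{d/N}\,D$ of a matched pair. Hence
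\begin{equation}\label{eq:poisson}
\E\big\|S^*-S'-\sqrt{d/N}\,\Pi_ND\big\|^2\le C/N .
\end{equation}

\emph{Step 2: distant blocks.} We show that $d_2(S',G)\to0$ in probability by checking the hypotheses of Lemma~\ref{lem:clt}. The first follows from \eqref{eq:var} and \eqref{eq:off}. For $(i,j)\in\mathcal D$, expanding the square and using \eqref{eq:cut} gives
\begin{equation}\label{eq:second}
\big|\E\|A_{ij}\|^2-v_d\big|\le Cd\,\varepsilon(d)\to0 .
\end{equation}
Put $x_i=d^{-1}\sum_t\|U_{it}\|^2$ and $y_j=d^{-1}\sum_t\|W_{jt}\|^2$. For fixed $M$, let $\tilde A_{ij}=A_{ij}\one\{x_i\le M,y_j\le M\}$ and
\[
\Xi_i=d^{-1}(U_{is}\circ U_{it})_{s,t\le d}\,\one\{x_i\le M\},\qquad\Upsilon_j=d^{-1}(W_{js}\circ W_{jt})_{s,t\le d}\,\one\{y_j\le M\}.
\]
These arrays have Hilbert norm at most $M$. We have $\tilde A_{ij}\circ\tilde A_{ij}=d\,\mathcal L(\Xi_i,\Upsilon_j)$, where the bilinear map $\mathcal L(\Xi,\Upsilon)=\sum_{s,t}\Xi_{st}\otimes\Upsilon_{st}$ has norm at most one.

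Consider a multilinear form of norm at most one in at most four bounded variables that depend on mutually non-adjacent blocks. By (F1), the latest variable can be replaced by its mean at a cost $O(\alpha_Z(d))$, and this can be repeated. Let $\mu=\E_0[\tilde A_{11}\circ\tilde A_{11}]$, so that $\|\mu\|\le v_d$. If any two of $i,j,i',j'$ differ by at least $2$, we obtain
\begin{gather*}
\|\E[\tilde A_{ij}\circ\tilde A_{ij}]-\mu\|\le C_Md\,\alpha_Z(d),\\
\big|\E\ip{\tilde A_{ij}\circ\tilde A_{ij}}{\tilde A_{i'j'}\circ\tilde A_{i'j'}}-\|\mu\|^2\big|\le C_Md^2\alpha_Z(d),\\
\E\|\tilde A_{ij}\|^4\le\E_0\|T_d\|^4+C_Md^2\alpha_Z(d).
\end{gather*}
The last line uses $\|\tilde A_{ij}\|^4=d^2\ip{\Xi_i\otimes\Xi_i}{\Upsilon_j\otimes\Upsilon_j}$, with $\circ$ the inner product. The first and last lines hold for all $(i,j)\in\mathcal D$, and the second fails only for a fraction $O(1/N)$ of the quadruples. As $d^2\alpha_Z(d)\to0$, the average of $\tilde A_{ij}\circ\tilde A_{ij}$ over $\mathcal D$ is $\mu+o(1)$ in $L_2$.

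By \eqref{eq:second} and the first line, uniformly on $\mathcal D$,
\[
\E\|A_{ij}-\tilde A_{ij}\|^2=\E_0\|A_{11}-\tilde A_{11}\|^2+o(1)\le CM^{-1/2}+o(1).
\]
Here we used the fourth moment bound of Lemma~\ref{lem:four} with the Cauchy--Schwarz and Markov inequalities. Letting $M\to\infty$ and recalling $\|\Gamma_d-\Gamma\|_\diamond\to0$ gives the second hypothesis. The third follows from $\Lambda_N(A_{ij})\le\E\|A_{ij}-\tilde A_{ij}\|^2+N^{-1/2}\E\|\tilde A_{ij}\|^3$.

\emph{Step 3: conclusion.} By \eqref{eq:ubar}, $\E^*\|R^*\|^2=O_\P(1/m)$. Also $d_2(\Pi_N,\Pi)\to0$, $n/m\to1$ and $\sqrt{d/N}\sim d/\sqrt n$. Together with \eqref{eq:poisson} and Step~2, this gives
\[
d_2\Big(\sqrt{n/m}\,(S^*-R^*),\,G+\frac d{\sqrt n}\Pi D\Big)=o_\P(1+\sqrt{\lambda_n}).
\]
The first claim follows from (F4). The second then follows from (F3) and $\E\Pi^2=2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rate}]
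(a) Let $C^X_k=\E[U_0\circ U_k]$ and $\Delta^X_{st}=N^{-1}\sum_iU_{is}\circ U_{it}-C^X_{t-s}$, and define $C^Y_k$ and $\Delta^Y_{st}$ likewise. Since $I_1$ and $J_1$ are independent,
\begin{multline}\label{eq:expand}
\E^*[A_{I_1J_1}\circ A_{I_1J_1}]-\E[T_d\circ T_d]\\
=\frac1d\sum_{s,t\le d}\big(\Delta^X_{st}\otimes C^Y_{t-s}+C^X_{t-s}\otimes\Delta^Y_{st}+\Delta^X_{st}\otimes\Delta^Y_{st}\big).
\end{multline}
For each $k$, Lemma~\ref{lem:four} gives $\E\|d^{-1}\sum_{t-s=k}\Delta^X_{st}\|^2\le C/m$. Since $\sum_k\|C_k^Y\|<\infty$, the first term contributes $O(m^{-1/2})$ in $L_2$, and so does the second. By $H_0$, the third term has second moment
\[
\frac1{d^2}\sum_{s,t\le d}\ \sum_{s',t'\le d}\Cov(\Delta^X_{st},\Delta^X_{s't'})\,\Cov(\Delta^Y_{st},\Delta^Y_{s't'})\le\frac C{N^2},
\]
because Lemma~\ref{lem:four} gives $\sum_{s',t'}|\Cov(\Delta_{st},\Delta_{s't'})|\le C/N$ for both series.

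Next, $\|\Gamma_d-\Gamma\|_\diamond\le C\sum_{k\ge1}(k/d)\varepsilon(k)^2\le C/d$, and $\E\|B\|^2\le C/N$ by \eqref{eq:var}. The conditional covariance $\hat\Gamma$ of $A_{I_1J_1}$ is its second moment minus $B\otimes B/N$. Put $\delta_n=1/d+d/n$. Since $m^{-1/2}+1/N\le C\delta_n$, we have shown
\[
\E\|\hat\Gamma-\Gamma\|_\diamond\le C\delta_n .
\]

By Lemma~\ref{lem:rank}, the 64th eigenvalue $\lambda$ of $\Gamma$ is positive. If $\|\hat\Gamma-\Gamma\|_\diamond\le\lambda/2$, Theorem~\ref{thm:quad} applies to $S^*$ with $b=B$ and a deterministic $K$. With (F3) it gives
\[
d_1(\|S^*\|^2,\zeta)\le C\big(\|\hat\Gamma-\Gamma\|_\diamond+N^{-1}\E^*\|A_{I_1J_1}\|^4+\|B\|^2\big).
\]
If $\|\hat\Gamma-\Gamma\|_\diamond>\lambda/2$, the same bound holds because the left-hand side is at most $\tr\hat\Gamma+\|B\|^2+\tr\Gamma$. As $\E\|A_{ij}\|^4=\E\|T_d\|^4\le C$, we get $\E\,d_1(\|S^*\|^2,\zeta)\le C\delta_n$. Finally, $\E\|S^*\|^2\le C$, $\E\|R^*\|^2\le C/m$ by \eqref{eq:ubar} and independence, and $0\le n/m-1\le1/N$. So $\E|nV^*-\|S^*\|^2|\le C\delta_n$, which proves (a).

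(b), (c) We compute $\E[nV^*]$ for admissible $d$. Let $v=\E\zeta>0$. By dominated convergence, $v_d=v-\kappa/d+o(1/d)$. With $\tilde\gamma_X(k)=\sum_{|h|<N}(1-|h|/N)\gamma_X(k+hd)$,
\[
N\,\E\|B\|^2=\frac1d\sum_{s,t\le d}\tilde\gamma_X(t-s)\tilde\gamma_Y(t-s)=v_d+O(1/d).
\]
The last step uses that $\tilde\gamma_X,\tilde\gamma_Y$ are bounded, that $\sum_{s,t\le d}|(\tilde\gamma_X-\gamma_X)(t-s)|\le\sum_k|k||\gamma_X(k)|$, and the same bound for $Y$. Also $\E\|S^*\|^2=v_d+(1-1/N)\E\|B\|^2$.

The resampled series $(U^*_t)$ and $(W^*_t)$ are unconditionally independent. The kernel $g_X(s,t)=\E\ip{U_s^*}{U_t^*}$ equals $\gamma_X(t-s)$ within a bootstrap block. For different blocks it equals $\tilde\gamma_X/N$, evaluated at the difference of the positions within the blocks. Its absolute row sums are therefore bounded, as are those of $g_Y$. Consequently,
\[
\E\ip{S^*}{R^*}=m^{-2}\sum_{s,t,t'\le m}g_X(s,t)g_Y(s,t')=O(1/m).
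\]
Write $n/m=1+\vartheta_n/N$ with $0\le\vartheta_n<1$. Collecting terms gives
\[
\E[nV^*]-\E\zeta=-\frac\kappa d+\frac{(1+\vartheta_n)v}N+o(\delta_n).
\]
The modulus of the left-hand side is a lower bound for $\E\,d_1(\zeta,nV^*)$. If $\kappa<0$, both main terms are positive, and (b) follows. If $\kappa\ne0$ and $d/\sqrt n$ tends to $0$ or $\infty$ along a subsequence, one main term dominates there and is of larger order than $n^{-1/2}$. Together with (a), this proves (c).
\end{proof}

\subsection{Bounding the Wasserstein Distance}
Let $s=64$ and $\MM(t)=1/|t|+|t|/N$. Given orthogonal vectors $e_1,\dots,e_s$ of common length $R_0>0$, let $\mathbb B_j$ be the closed ball around $e_j$ of radius $R_0/(6s)$. These balls are disjoint. We call a variable $\xi$ \emph{non-degenerate} if $\P((\xi-\xi')/2\in\mathbb B_j)\ge c_0>0$ for all $j$, where $\xi'$ is an independent copy of $\xi$.

\begin{lemma}\label{lem:cf}
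Let $\xi_k$ be i.i.d.\ and non-degenerate, let $N/30\le N'\le N$, and put $\varphi_a(t)=\E\exp(it\|a+N^{-1/2}\sum_{k\le N'}\xi_k\|^2)$. For $N\ge N_0$ and all vectors $a$,
\[
|\varphi_a(t)|\le C\MM(t)^8,\qquad\int_{-N}^N|\varphi_a(t)|\,dt\le C .
\]
Here $N_0$ and $C$ depend only on $c_0$ and $R_0$.
\end{lemma}
\begin{proof}
The variable $\xi_k$ has the law of $(\xi_k+\xi_k')/2+\epsilon_kz_k$, where $z_k=(\xi_k-\xi_k')/2$ and the $\epsilon_k$ are independent random signs. Except with probability $Ce^{-cN}$, every ball $\mathbb B_j$ contains $z_k$ for at least $cN$ indices $k$. Condition on such values of $(\xi_k,\xi'_k)_k$, and let $\psi(t)$ be the modulus of the conditional characteristic function. We claim that
\begin{equation}\label{eq:mult}
\psi(t)\psi(t')\le C\MM(t-t')^8 .
\end{equation}
Put $u=t-t'$. We may assume $1\le|u|\le N$, since otherwise $\MM(u)\ge1$. Note that $e^{-cN}\le C\MM(u)^8$, because $\MM\ge2N^{-1/2}$.

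Write $\psi(t)\psi(t')$ as the modulus of a single expectation over two independent sign sequences, with frequencies $t$ and $-t'$. Condition on the set of indices where the sequences agree, and on the signs outside this set. The phase becomes $u\|y\|^2$ plus an affine function of $y$, where $y$ is the sum of $\epsilon_kz_k/\sqrt N$ over the set. Except with probability $Ce^{-cN}$, the set still has at least $c_1N$ indices for every ball.

Put $\tau=8u/N$, and choose an integer $1\le l\le c_1N/2$ with $l\asymp\min(N,|\tau|^{-3/2})$. Select $2l$ disjoint groups of indices from the set, each with one index for every ball. Let $y_1$ and $y_2$ be the parts of $y$ coming from the first and the last $l$ groups, and condition on the other signs. It remains to bound
\[
\Psi=\big|\E[f_1(y_1)f_2(y_2)e^{2iu\ip{y_1}{y_2}}]\big|,\qquad|f_1|=|f_2|=1 .
\]
Two applications of Cauchy--Schwarz give $\Psi^4\le\E\exp(2iu\ip{y_1-y_1'}{y_2-y_2'})$, where primes denote independent copies. In these differences each $z_k$ has the coefficient $2\tilde\epsilon_k/\sqrt N$, and $\tilde\epsilon_k$ has the non-negative characteristic function $\cos^2(x/2)$.

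Given $y_2-y_2'$, the expectation is a product of $l$ non-negative factors, one for each group. By the inequality of arithmetic and geometric means, we obtain an upper bound by using the vectors of one suitable group in all $l$ groups. The same argument then applies to $y_2-y_2'$. Hence
\[
\Psi^4\le\E e^{i\tau\ip{\mathbb A\eta}{\eta'}}=\E\prod_{j\le s}\cos^{2l}\big(\tau(\mathbb A\eta)_j/2\big).
\]
Here $\eta,\eta'\in\mathbb Z^s$ have independent coordinates with law $\mathrm{Bin}(2l,1/2)-l$, and $\mathbb A$ is the matrix of inner products between two groups. Each entry of $\mathbb A-R_0^2I$ is at most $R_0^2/(2s)$ in modulus, so $\frac12R_0^2|\eta|\le|\mathbb A\eta|\le\frac32R_0^2|\eta|$.

We now use $\cos^2(x/2)\le e^{-x^2/4}$ for $|x|\le\pi$, the bound $\max_x\P(\eta_1=x)\le l^{-1/2}$, and Markov's inequality with exponent $2s$. They give
\[
\Psi^4\le\E e^{-cl\tau^2|\eta|^2}+\P(|\eta|>c/|\tau|)\le C\Big(\frac1{\sqrt l}+\frac1{l|\tau|}\Big)^s+C(l\tau^2)^s .
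\]
Since $8/N\le|\tau|\le8$, each of $l^{-1/2}$, $(l|\tau|)^{-1}$ and $l\tau^2$ is at most $C(|u|^{-1}+|\tau|^{1/2})\le C\MM(u)^{1/2}$. Thus $\Psi^4\le C\MM(u)^{32}$, which proves \eqref{eq:mult}.

Taking $t'=0$ gives $\psi\le C\MM^8$. Next let $0<\delta<1$. If $\psi(t)>\delta$ and $\psi(t')>\delta$, then \eqref{eq:mult} implies that $|t-t'|\le C\delta^{-1/4}$ or $|t-t'|\ge c\delta^{1/4}N$. Covering $[-N,N]$ by $C\delta^{-1/4}$ intervals of length less than $c\delta^{1/4}N$, we see that $\{\psi>\delta\}\cap[-N,N]$ has measure at most $C\delta^{-1/2}$. Integrating over $\delta$ gives $\int_{-N}^N\psi\le C$. Both claims follow on removing the conditioning.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:quad}]
Constants may depend on $K$. Let $\mu_4=\E\|\xi\|^4\ge K^{-2}$ and $G=G_\xi$. The distance is at most $2K+\|b\|^2$. So the theorem is trivial if $\|b\|>1$, or if $N/\mu_4$ is bounded by a constant.

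\emph{Step 1: reduction.} Let $R=\sqrt K+1$ and $R_0=12sR$. Let $e_1,\dots,e_s$ be orthogonal eigenvectors of length $R_0$ for the largest eigenvalues. Then $\P(\|G/\sqrt2-e_j\|\le R)\ge c$. Indeed, the component along $e_j$ has variance between $1/(2K)$ and $K/2$, and the independent orthogonal component has norm at most $\sqrt K$ with probability at least $1/2$. In particular, $G$ is non-degenerate.

Put $q=\lceil C_1\mu_4\rceil$ and $\xi^{(q)}=q^{-1/2}\sum_{k\le q}\xi_k$. Apply Lemma~\ref{lem:lind} to the variables $(\xi_k-\xi_k')/2$, with $e=e_j$ and a function $0\le f\le1$ that equals $1$ on $[0,R^2]$ and vanishes beyond $4R^2$. The error is at most $C(K\mu_4/q)^{1/2}$. For large $C_1$, the variable $\xi^{(q)}$ is therefore non-degenerate. Moreover, $\E\|\xi^{(q)}\|^4\le\mu_4/q+3K^2\le C$.

Write $N=qN_1+r$ with $0\le r<q$. The last $r$ terms of the normalised sum form an independent shift with second moment at most $Kq/N$, on which we may condition. The other terms form a normalised sum of $N_1$ copies of $\xi^{(q)}$, multiplied by a factor $1+O(q/N)$. It thus suffices to prove the bound $C(1/N+\|b\|^2)$ when $\xi$ is non-degenerate, $\mu_4\le C$, $\|b\|\le1$ and $N$ is large.

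\emph{Step 2: truncation and smoothing.} Let $\bar\xi_k=\xi_k\one\{\|\xi_k\|\le\sqrt N\}$ and $\bar S=N^{-1/2}\sum_k\bar\xi_k$. Passing to $\bar S$ changes the distance by at most
\[
CN\,\E\big[(1+\|\xi\|^2/N)\one\{\|\xi\|>\sqrt N\}\big]\le C/N .
\]
The variable $\bar\xi_1$ is still non-degenerate, and
\begin{equation}\label{eq:trunc}
\|\E\bar\xi_1\|\le CN^{-3/2},\qquad\E\|\xi_1-\bar\xi_1\|^2\le C/N .
\end{equation}
Let $\delta(t)=\E e^{it\|\bar S+b\|^2}-\E e^{it\|G\|^2}$. We use Esseen's smoothing inequality in the form
\begin{equation}\label{eq:esseen}
d_1(\|\bar S+b\|^2,\|G\|^2)\le\frac CN+C\Big(\int_{-N}^N\Big|\frac{\delta(t)}t\Big|^2+\Big|\Big(\frac{\delta(t)}t\Big)'\Big|^2dt\Big)^{1/2}.
\end{equation}
To obtain it, add $\eta/N$ to both variables, where $\eta$ is independent and integrable, with characteristic function supported in $[-1,1]$. Then apply $\|h\|_{L_1}\le C(\|\hat h\|_{L_2}+\|\hat h'\|_{L_2})$ to the difference $h$ of the distribution functions.

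Call $S$ a \emph{hybrid} if it is a sum of between $N-2$ and $N$ independent terms, each distributed as $\bar\xi_1/\sqrt N$ or $G/\sqrt N$. By Rosenthal's inequality, hybrids and their partial sums have bounded moments of every fixed order. A hybrid contains eleven disjoint groups of $\lceil N/30\rceil$ identically distributed terms.

Let $P$ be a polynomial of degree at most ten. Write $S+a$ as the sum of the eleven groups and a remainder, and expand $P(S+a)$. Every term omits at least one group, and we condition on everything except that group. This gives
\begin{equation}\label{eq:split}
\big|\E[P(S+a)e^{it\|S+a\|^2}]\big|\le\sum_\nu\E\big[\Theta_\nu|\varphi^{(\nu)}_{a_\nu}(t)|\big].
\end{equation}
The number of terms is bounded, and each $\varphi^{(\nu)}$ is as in Lemma~\ref{lem:cf}. The random variables $a_\nu$ and $\Theta_\nu\ge0$ do not depend on $t$. Also $\E\Theta_\nu\le C(1+\|a\|)^{10}$ if the multilinear forms defining $P$ have norm at most one.

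\emph{Step 3: high frequencies.} Let $\chi=|\delta|+|\delta'|$. By \eqref{eq:split} and Lemma~\ref{lem:cf}, $\chi\le C\MM^8$ and $\int_{-N}^N\chi\le C$. For $\sqrt N\le|t|\le N$ we have $\chi(t)/t^2\le C(|t|/N)^8/t^2\le C/N^2$. So this range contributes at most $C/N^2$ to the integral in \eqref{eq:esseen}.

\emph{Step 4: low frequencies.} Let $|t|\le\sqrt N$, $j\in\{0,1,2\}$ and $g(x)=\|x\|^{2j}e^{it\|x\|^2}$. A derivative of $g$ of order $r\le6$ is $e^{it\|x\|^2}$ times a polynomial of degree at most ten in $x$ and at most six in $t$. Put $\omega=(1+|t|)^{-2}$. By \eqref{eq:split} and Lemma~\ref{lem:cf}, every hybrid $S$ satisfies
\begin{equation}\label{eq:deriv}
\big|\E g^{(r)}(S+a)[y_1,\dots,y_r]\big|\le C\omega(1+\|a\|)^{10}\prod_{i\le r}\|y_i\| .
\end{equation}
Replace the terms of $\bar S$ by Gaussian ones, one at a time, and expand to third order. By \eqref{eq:trunc} and \eqref{eq:deriv}, the terms of orders one and two and the remainder contribute $O(\omega/N^2)$ at each step. The third Gaussian moments vanish. So, for certain hybrids $S_k$ with $N-1$ terms,
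\[
\E g(\bar S+b)-\E g(G+b)=\frac1{6N^{3/2}}\sum_{k\le N}\E h(S_k+b)+O(\omega/N),
\]
where $h(x)=\E g^{(3)}(x)[\bar\xi_1,\bar\xi_1,\bar\xi_1]$.

Removing $b$ changes $\E h(S_k+b)$ by $O(\omega\|b\|)$. Replacing the terms of $S_k$ by Gaussian ones, now with expansions to second order, changes it by $O(\omega N^{-1/2})$. Both bounds follow from \eqref{eq:deriv} with $r\le6$. Since $g$ is even, $h$ is odd and has mean zero at a centred Gaussian vector. Hence $|\E h(S_k+b)|\le C\omega(\|b\|+N^{-1/2})$. Similarly, $a\mapsto\E g(G+a)$ is even, so $|\E g(G+b)-\E g(G)|\le C\omega\|b\|^2$. We conclude that
\[
|\delta^{(j)}(t)|\le C(1+|t|)^{-2}\big(1/N+\|b\|^2\big),\qquad j=0,1,2 .
\]
For $|t|\le1$ we combine this with $\delta(t)/t=\int_0^1\delta'(xt)\,dx$. It follows that the range $|t|\le\sqrt N$ contributes at most $C(1/N+\|b\|^2)^2$ to the integral in \eqref{eq:esseen}.
\end{proof}

\subsection{Proofs of Propositions~\ref{prop:sharp} and~\ref{prop:gap}}
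By Lemma~\ref{lem:fixed}, if $(v_n)$ is unbounded, there is an admissible block length for which \eqref{eq:valid} fails for every integrable $\zeta$.

\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
We use the Markov chain of \citet{dmr}. Let $\pi$ be the uniform law on $(0,1)\times\{-1,1\}$, and put $h(z,\sigma)=z^{1/r_1}$ and $\bar h=\pi(h)$. From a state $x$, the chain stays put with probability $1-h(x)$. Otherwise it jumps to a state drawn from the density $h/\bar h$. Its transition operator $P\psi=(1-h)\psi+h\,\pi(h\psi)/\bar h$ preserves $\pi$ and is positive semidefinite on $L_2(\pi)$. Let $(z_t,\sigma_t)$ be the stationary chain, and set $X_t=\sigma_tQ_1(z_t)$.

After a jump, the probability of a jump at any given later step is of the form $\pi(hP^jh)/\bar h$, which is at least $\bar h$. Conditioning on the first jump gives $P^ih\ge\bar h(1-(1-h)^i)$. Let $l=\lfloor k/2\rfloor$ and $p=(1-h)^l$. Decomposing at the last jump,
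\[
P^k(x,dy)\ge\sum_{j<l}P^{k-1-j}h(x)\,\frac{h(y)}{\bar h}(1-h(y))^j\,\pi(dy)\ge(1-p(x))(1-p(y))\,\pi(dy).
\]
Hence $\beta_X(k)\le2\pi(p)=O(k^{-r_1})$.

Split $U_t$ into its even and odd parts in $\sigma_t$. They are uncorrelated at all lags, and both have non-negative autocovariances. The odd part has squared norm $Q_1(z_t)$, and $P$ acts on odd functions as multiplication by $1-h$. So, for $k\ge2$,
\[
\gamma_X(k)\ge\int_0^1Q_1(z)(1-z^{1/r_1})^k\,dz\ge\frac14\int_0^{k^{-r_1}}Q_1 .
\]
Construct $(Y_t)$ independently in the same way. Then $v_n\to\infty$ by monotone convergence.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:gap}]
Let $L_k=8^{2^k}$ for $k\ge1$, so that $L_{k+1}=L_k^2$. Independently for each $k$, mark every integer independently with probability $2^{-k}/L_k$. Call a mark isolated if no other mark of the same level lies within distance $L_k$. Put $f_k(t)=\sin(2\pi(t-s)/L_k)$ if $0\le t-s<L_k$ for an isolated mark $s$, and $f_k(t)=0$ otherwise. This process is stationary, centred, $3L_k$-dependent and bounded by one. Its increments are at most $2\pi/L_k$, and its sums over intervals are at most $L_k$, both in modulus. Define
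\[
f=\sum_{k\text{ odd}}2^{-k}f_k,\quad g=\sum_{k\text{ even}}2^{-k}f_k,\quad X_t=\operatorname{sign}(f(t)-\omega_t),\quad Y_t=\operatorname{sign}(g(t)-\omega_t'),
\]
where the $\omega_t,\omega_t'$ are independent and uniform on $[-1,1]$. The two series are independent.

\emph{Mixing.} Deleting the marks of level $k$ in $(-2L_k,L_k]$ makes the past and the future of $f_k$ independent. It changes nothing with probability at least $1-3\cdot2^{-k}$. So the $\beta$-coefficients of $f_k$ are at most $C2^{-k}$, and they vanish beyond lag $3L_k$. By (F2) and dominated convergence, both series are absolutely regular.

\emph{Convergence of the statistic.} Let $c_n(x,y)=n^{-1/2}\sum_{t\le n}(x_t-\bar x_n)(y_t-\bar y_n)$. For $\pm1$-valued data, $n\,\dcov(\theta_n)=c_n(X,Y)^2$. We claim that $\|c_n(f_k,f_l)\|_{L_2}\le C$ for all $n$ and all $k<l$. Note that $L_k\le\sqrt{L_l}$.

If $n\le L_l$, summation by parts gives $|c_n(f_k,f_l)|\le CL_k\sqrt n/L_l\le C$. If $n>L_l$, cut $\{1,\dots,n\}$ into intervals of length $L_l$ and one shorter interval. By summation by parts, the sum of $f_kf_l$ over each interval is $O(L_k)$. These sums are centred and $4$-dependent, so their total is $O(L_k\sqrt{n/L_l})=O(\sqrt n)$ in $L_2$. Also $n|\bar f_k\bar f_l|\le L_k\le\sqrt n$. This proves the claim.

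Write $X=f+e$ and $Y=g+e'$. Given the marks, the variables $e_t,e_t'$ are independent and centred. Let a superscript $K$ denote the same construction using only the levels $k\le K$. Then $X_0-X_0^K$, $f(0)-f^K(0)$ and $e_0-e_0^K$ are $O(2^{-K/2})$ in $L_2$, and likewise for $Y$. If $x$ is a stationary white noise independent of a stationary $y$, then $\E c_n(x,y)^2\le\E x_0^2\,\E y_0^2$. Using this and the claim in the identity $c_n(X,Y)=c_n(f,g)+c_n(e,Y)+c_n(f,e')$, bilinearity gives
\[
\sup_n\|c_n(X,Y)-c_n(X^K,Y^K)\|_{L_2}\le C2^{-K/2}.
\]
For fixed $K$, the series $X^K$ and $Y^K$ are bounded and finitely dependent, so $c_n(X^K,Y^K)$ converges in $d_2$ to a normal law. Hence $c_n(X,Y)$ converges in $d_2$, and its square converges in $d_1$.

\emph{Failure of the bootstrap.} Let $n=L_k/8$ and $l\in\{k,k+1\}$. With probability at least $c2^{-l}$, there is an isolated mark of level $l$ in $[-L_l/4,-L_l/8]$. In that case $f_l\ge1/\sqrt2$ on $\{1,\dots,n\}$. The levels are independent and centred, so $\rho_n=n\,\E\bar X_n^2\,\E\bar Y_n^2\ge cL_k64^{-k}\to\infty$. By Lemma~\ref{lem:mean}, $(v_n)$ is unbounded.
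\end{proof}

\end{document}
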